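\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essosc}{ess\,osc}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A short proof of the continuity criterion for the total variation flow on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
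\maketitle

\begin{abstract}\noindent
We give a short proof of the necessary and sufficient condition for pointwise continuity of a variational solution to the total variation flow on a doubling metric measure space with a Poincar\'e inequality. The solution is truncated by a Lipschitz barrier that moves with its spatial mean. This gives an explicit oscillation estimate at a single scale, without expansion of positivity and without iteration. Two examples show that the hypotheses implicit in the earlier proof cannot be omitted.
\end{abstract}

\section{Introduction}

We study the total variation flow (TVF), which on an open set $\Omega\subset\R^N$ reads
\[
\partial_tu=\Div\left(\frac{Du}{|Du|}\right)
\quad\text{in}\quad\Omega_T=\Omega\times(0,T).
\]
The right-hand side can be interpreted through the Anzellotti pairing \cite{ACM}, or the equation can be replaced by a variational inequality \cite{BDM}. The two approaches are compared in \cite{KS}. The variational inequality involves $Du$ only through its total variation, so it makes sense on a metric measure space. For existence results in that setting, see \cite{BCP,GM}.

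DiBenedetto, Gianazza and Klaus \cite{DGK} found that a locally bounded solution is continuous at $(x_0,t_0)$ exactly when
\begin{equation}\label{E}
E(\rho)=\frac{1}{\mu(B_\rho(x_0))}\int_{t_0-\rho}^{t_0}\|Du(t)\|(B_\rho(x_0))\dd t
\end{equation}
tends to zero with $\rho$. In their work $\mu$ is the Lebesgue measure. Buffa, Kinnunen and Pacchiano Camacho \cite[Theorem 7.1]{BKP} carried the criterion over to doubling metric measure spaces with a Poincar\'e inequality, for solutions that need not have a time derivative. These are the only proofs known to us, and they follow the same plan. The solution is placed in a parabolic De Giorgi class, and a De Giorgi lemma is proved by iteration. This lemma is combined with a measure theoretic alternative, expansion of positivity in time and an isoperimetric inequality to reduce the oscillation in an intrinsic cylinder. A second iteration then leads to a contradiction.

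Our purpose is to prove the criterion directly, see Theorem \ref{main}. Since the flux of the TVF is bounded, a weighted spatial mean $c(t)$ of $u$ is a Lipschitz function of time. We may therefore truncate $u$ by a Lipschitz barrier that equals $c(t)$ near $(x_0,t_0)$ and lies above $u$ near the parabolic boundary of a cylinder. By the Poincar\'e inequality, the integral of the part of $u$ above the barrier is controlled by $E$. As the barrier is raised, this integral obeys a differential inequality and reaches zero after a short distance. The outcome is the estimate
\[
\essosc_{B_\rho(x_0)\times(t_0-\theta\rho,t_0+\theta\rho)}u
\le C\bigl(E(4\tau\rho)+\theta\bigr)^{\frac1{Q+3}},
\qquad 0<\theta\le1,
\]
where $\tau$ and $Q$ are constants of the space. It gives a modulus of continuity in terms of $E$, and it includes times after $t_0$, whereas the argument in \cite{BKP} treats backward cylinders. Necessity follows from the same energy estimate with a constant in place of $c(t)$. We use the variational inequality itself and make no claim about general De Giorgi classes.

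The individual devices are known. Weighted means are used in this way by Giaquinta and Struwe \cite{GS}, and truncation by a Lipschitz barrier by Caffarelli, Chan and Vasseur \cite{CCV}. The differential inequality in the level goes back to Ladyzhenskaya and Ural'tseva \cite[Chapter 2, Lemma 5.1]{LU}. Our time mollification is a shortened form of the one in \cite{BKP,MS}. Only standard facts on Newtonian and $BV$ functions are quoted without proof.

Two hypotheses that are implicit in \cite{BKP} are made explicit here, because the criterion is false without them. The first is boundedness near the point. It is assumed in \cite{DGK}. It is missing from the statement of \cite[Theorem 7.1]{BKP}, but the proof uses it when the oscillation is taken to be at most one. Example \ref{unbounded} shows that it is needed. The second is the approximation in the parabolic Newtonian space that is built into \cite[Definition 2.7]{BKP}. Example \ref{jump} shows that it cannot simply be dropped, since Lipschitz test functions do not detect jumps. Our proof covers the class of \cite{BKP}, and also solutions with jumps in the usual gradient flow sense.

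Section \ref{prelim} contains the background and a truncation lemma. Section \ref{tvf} defines solutions and shows that their means are Lipschitz continuous. The energy and oscillation estimates are proved in Sections \ref{secenergy} and \ref{secosc}. The main theorem and the two examples are in Section \ref{secmain}.

\section{Preliminaries}\label{prelim}

\subsection{Newtonian spaces}

Our standing assumptions are those of \cite{BKP}. The metric space $(X,d)$ is complete, and the Borel measure $\mu$ satisfies $0<\mu(B_{2\rho}(x))\le C_\mu\mu(B_\rho(x))<\infty$ for all open balls. In particular, closed bounded sets are compact. There are constants $C_P$ and $\tau\ge1$ such that the Poincar\'e inequality
\[
\frac1{\mu(B_\rho(x))}\int_{B_\rho(x)}|v-v_{B_\rho(x)}|\dd\mu
\le\frac{C_P\,\rho}{\mu(B_{\tau\rho}(x))}\int_{B_{\tau\rho}(x)}g\dd\mu
\]
holds for all balls, all $v\in L^1_\loc(X)$ and all upper gradients $g$ of $v$. Here $v_B$ is the mean of $v$ over $B$.

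Let $U\subset X$ be open. We write $g_v$ for the minimal $1$-weak upper gradient of $v$, and $N^{1,1}(U)$ for the Newtonian space with norm $\|v\|_{L^1(U)}+\|g_v\|_{L^1(U)}$. We have $g_{v+w}\le g_v+g_w$, and $g_v\le L$ if $v$ is $L$-Lipschitz. Moreover, $g_v=g_w$ almost everywhere on $\{v=w\}$, see \cite[Chapter 2]{BB}. Locally Lipschitz functions are dense in $N^{1,1}(U)$, see \cite[Theorems 5.1 and 5.47]{BB}. If $v$ vanishes outside a compact subset of $U$, multiplication by a cutoff function gives approximations in $\Lip_c(U)$, the class of Lipschitz functions with compact support in $U$.

\subsection{$BV$ functions}

Following \cite{Mir}, for $v\in L^1_\loc(U)$ we set
\[
\|Dv\|(U)=\inf\left\{\liminf_{i\to\infty}\int_Ug_{v_i}\dd\mu:\
v_i\in\Lip_\loc(U),\ v_i\to v\text{ in }L^1_\loc(U)\right\}.
\]
The space $BV(U)$ consists of those $v\in L^1(U)$ for which this is finite, and then $\|Dv\|$ extends to a Radon measure on $U$. The map $v\mapsto\|Dv\|(U)$ is a seminorm on $BV(U)$, and it is lower semicontinuous under $L^1_\loc$ convergence. The density result above gives $\|Dv\|(U)\le\|v\|_{N^{1,1}(U)}$.

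There are $Q=Q(C_\mu)>1$ and $C=C(C_\mu,C_P,\tau)$ such that the Sobolev--Poincar\'e inequality
\begin{equation}\label{SP}
\left(\frac1{\mu(B_\rho(x))}\int_{B_\rho(x)}|v-v_{B_\rho(x)}|^{\frac Q{Q-1}}\dd\mu\right)^{\frac{Q-1}Q}
\le C\rho\,\frac{\|Dv\|(B_{2\tau\rho}(x))}{\mu(B_{2\tau\rho}(x))}
\end{equation}
holds for $v\in BV(B_{2\tau\rho}(x))$. This is \cite[Theorem 4.21]{BB} applied to an approximating sequence.

\begin{lemma}\label{trunc}
Let $U$ be bounded and open, let $v\in BV(U)$ and let $\psi$ be $L$-Lipschitz on $U$. Then $w=(v-\psi)_+$ satisfies
\[
\|Dw\|(U)+\|D(v-w)\|(U)\le\|Dv\|(U)+2L\,\mu(U\cap\{v\ge\psi\}).
\]
\end{lemma}

\begin{proof}
Choose $v_i\in\Lip_\loc(U)$ with $v_i\to v$ in $L^1_\loc(U)$ and almost everywhere, and with $\int_Ug_{v_i}\dd\mu\to\|Dv\|(U)$. Let $w_i=(v_i-\psi)_+$. The pair $(w_i,v_i-w_i)$ equals $(v_i-\psi,\psi)$ on $\{v_i>\psi\}$ and $(0,v_i)$ elsewhere. Hence
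\[
g_{w_i}+g_{v_i-w_i}\le g_{v_i}+2L\chi_{\{v_i>\psi\}}
\]
almost everywhere. Integrate and let $i\to\infty$, using $\limsup_i\chi_{\{v_i>\psi\}}\le\chi_{\{v\ge\psi\}}$.
\end{proof}

Let $\Omega\subset X$ be open and $0<T<\infty$. We write $u\in L^1_\loc(0,T;BV_\loc(\Omega))$ if $u\in L^1_\loc(\Omega_T)$ and $\int_I\|Du(t)\|(U)\dd t<\infty$ for every open cylinder $U\times I\Subset\Omega_T$. The integrand is measurable by lower semicontinuity. We write $u\in L^1_\loc(0,T;N^{1,1}_\loc(\Omega))$ if $u$ belongs to the Bochner space $L^1(I;N^{1,1}(U))$ for every such cylinder.

\section{Total variation flow}\label{tvf}

\begin{definition}\label{defsol}
We call $u\in L^1_\loc(0,T;BV_\loc(\Omega))$ a variational solution to the TVF in $\Omega_T$ if
\begin{equation}\label{VI}
-\int_I\int_Uu\,\partial_t\varphi\dd\mu\dd t+\int_I\|Du(t)\|(U)\dd t
\le\int_I\|D(u-\varphi)(t)\|(U)\dd t
\end{equation}
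for every open cylinder $U\times I\Subset\Omega_T$ and every $\varphi\in\Lip_c(U\times I)$, and if at least one of the following holds.
\begin{itemize}
\item[(A)] $u\in L^1_\loc(0,T;N^{1,1}_\loc(\Omega))$.
\item[(B)] $\partial_tu\in L^1_\loc(\Omega_T)$ and, for every open $U\Subset\Omega$ and almost every $t$,
\[
\int_U\partial_tu(t)\,\phi\dd\mu+\|Du(t)\|(U)\le\|D(u(t)-\phi)\|(U)
\]
for all bounded $\phi\in BV(U)$ with compact support in $U$.
\end{itemize}
\end{definition}

Case (A), in which no time derivative is assumed, is the setting of \cite{BKP}. Indeed, \cite[Definition 2.7]{BKP} requires a sequence converging to $u$ in $L^1_\loc(0,T;N^{1,1}_\loc(\Omega))$, and the proof of \cite[Proposition 4.2]{BKP} uses such a sequence. Case (B) is the local form of the $L^2$ gradient flow of the total variation, see \cite{GM,KS}. It allows jumps and costs no extra work. The sign in \eqref{VI} is the one in the introduction of \cite{BKP}. We regard $u+\varphi$ in \cite[Definition 3.1]{BKP} as a misprint, since it would reverse the direction of time.

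If $u$ is a variational solution, so are $-u$ and $u+k$ for $k\in\R$. The next lemma takes the place of expansion of positivity.

\begin{lemma}\label{mean}
Let $u$ be a variational solution and let $\phi\in\Lip_c(\Omega)$. Then $c(t)=\int_\Omega u(t)\phi\dd\mu$ agrees almost everywhere with a Lipschitz function with constant $\|D\phi\|(\Omega)$.
\end{lemma}

\begin{proof}
Take $\varphi=\pm\zeta(t)\phi(x)$ in \eqref{VI}, with $\zeta\in C_c^\infty(0,T)$. The triangle inequality gives
\[
\left|\int_0^Tc\,\zeta'\dd t\right|\le\|D\phi\|(\Omega)\int_0^T|\zeta|\dd t.
\]
Thus the distributional derivative of $c$ is bounded by $\|D\phi\|(\Omega)$.
\end{proof}

\section{Energy estimate}\label{secenergy}

We compare $u$ with $\min\{u,\psi\}$. The barrier $\psi$ lies above $u$ near the parabolic boundary, so no cutoff function is needed.

\begin{prop}\label{energy}
Let $u$ be a variational solution with $|u|\le M$ almost everywhere in $P=B\times(t_1,t_2)\Subset\Omega_T$, where $B$ is a ball. Let $\psi:P\to\R$ be $L$-Lipschitz in each of the variables $x$ and $t$. Assume that $\psi\ge M$ outside $K\times(t',t_2)$ for some compact $K\subset B$ and some $t'\in(t_1,t_2)$. Then $w=(u-\psi)_+$ satisfies
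\begin{equation}\label{EE}
\frac12\int_Bw(s)^2\dd\mu+\int_{t_1}^s\|Dw(t)\|(B)\dd t
\le L\iint_{P\cap\{u\ge\psi\}}(2+w)\dd\mu\dd t
\end{equation}
for almost every $s\in(t_1,t_2)$.
\end{prop}

\begin{proof}
Write $F(v)=\|Dv\|(B)$. Since $w=0$ for $t\le t'$, we may assume that $s>t'$.

Suppose that (A) holds. For $t\in[t',s]$ and small $\varepsilon>0$, let $u_\varepsilon(t)=\int\eta_\varepsilon(t-r)u(r)\dd r$, where $\eta_\varepsilon$ is a standard mollifier. Given $\phi\in\Lip_c(B)$, we test \eqref{VI} with $\varphi(x,r)=\delta\eta_\varepsilon(t-r)\phi(x)$, where $\delta>0$ is so small that $\delta\eta_\varepsilon\le1$. By convexity, $F(v-\sigma\phi)-F(v)\le\sigma(F(v-\phi)-F(v))$ for $0\le\sigma\le1$. Dividing by $\delta$ and then using the triangle inequality, we obtain
\begin{equation}\label{slice}
\begin{split}
\int_B\partial_tu_\varepsilon(t)\,\phi\dd\mu
&\le\int\eta_\varepsilon(t-r)\bigl(F(u(r)-\phi)-F(u(r))\bigr)\dd r\\
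&\le F(u_\varepsilon(t)-\phi)-F(u_\varepsilon(t))+e_\varepsilon(t),
\end{split}
\end{equation}
where $e_\varepsilon(t)=2\int\eta_\varepsilon(t-r)\|u(r)-u_\varepsilon(t)\|_{N^{1,1}(B)}\dd r$. Translations are continuous in a Bochner $L^1$ space, and so
\[
\int_{t'}^se_\varepsilon(t)\dd t
\le4\sup_{|h|\le\varepsilon}\int_{t'}^s\|u(t+h)-u(t)\|_{N^{1,1}(B)}\dd t
\xrightarrow{\varepsilon\to0}0.
\]
Since $|u_\varepsilon|\le M$, the function $w_\varepsilon(t)=(u_\varepsilon(t)-\psi(t))_+\in N^{1,1}(B)$ vanishes outside $K$, and $w_\varepsilon(t')=0$. As $\partial_tu_\varepsilon(t)$ is bounded, we may take $\phi=w_\varepsilon(t)$ in \eqref{slice} by density. Lemma \ref{trunc} then gives
\begin{equation}\label{slice2}
\int_B\partial_tu_\varepsilon(t)\,w_\varepsilon(t)\dd\mu+F(w_\varepsilon(t))
\le2L\,\mu(B\cap\{u_\varepsilon(t)\ge\psi(t)\})+e_\varepsilon(t).
\end{equation}
If (B) holds instead, Lemma \ref{trunc} gives \eqref{slice2} directly for almost every $t$, with $u_\varepsilon=u$, $w_\varepsilon=w$ and $e_\varepsilon=0$.

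In both cases $\frac12\partial_t(w_\varepsilon^2)=(\partial_tu_\varepsilon-\partial_t\psi)w_\varepsilon\le\partial_tu_\varepsilon\,w_\varepsilon+Lw_\varepsilon$. Integrating \eqref{slice2} over $(t',s)$ yields
\[
\frac12\int_Bw_\varepsilon(s)^2\dd\mu+\int_{t'}^sF(w_\varepsilon(t))\dd t
\le L\int_{t'}^s\int_B\chi_{\{u_\varepsilon\ge\psi\}}(2+w_\varepsilon)\dd\mu\dd t+\int_{t'}^se_\varepsilon\dd t.
\]
As $\varepsilon\to0$, we have $u_\varepsilon\to u$ boundedly almost everywhere. Hence $w_\varepsilon(t)\to w(t)$ in $L^2(B)$ for almost every $t$, and $\limsup\chi_{\{u_\varepsilon\ge\psi\}}\le\chi_{\{u\ge\psi\}}$ almost everywhere. Now \eqref{EE} follows from the lower semicontinuity of $F$ and Fatou's lemma.
\end{proof}

\begin{remark}
In case (A) one may also read $\|Dv\|(U)$ as $\int_Ug_v\dd\mu$ throughout. The only change is in the last step above, where lower semicontinuity is replaced by the convergence $w_\varepsilon(t)\to w(t)$ in $N^{1,1}(B)$ for almost every $t$.
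\end{remark}

\section{Oscillation estimate}\label{secosc}

Fix $(x_0,t_0)\in\Omega_T$, write $B_\rho=B_\rho(x_0)$ and define $E$ by \eqref{E}. Replacing $d$, $t$ and $\mu$ by $d/\rho$, $(t-t_0)/\rho$ and $\mu/\mu(B_\rho)$ preserves Definition \ref{defsol} and the constants $C_\mu$, $C_P$ and $\tau$. It turns $E(\rho r)$ into $E(r)$. When working at scale $\rho$, we may therefore assume that
\begin{equation}\label{norm}
\rho=1,\qquad t_0=0,\qquad\mu(B_1)=1.
\end{equation}
In these variables, let
\[
b(x,t)=4\bigl(\max\{d(x,x_0),-t\}-1\bigr)_+.
\]
This function is $4$-Lipschitz in each variable and vanishes on $B_1\times(-1,\infty)$. Moreover, $b\ge2$ wherever $d(x,x_0)\ge\frac32$ or $t\le-\frac32$. Thus, on a cylinder $B_2\times(-2,t_2)$ with $t_2\ge0$, every Lipschitz function $\psi\ge M(b-1)$ is an admissible barrier in Proposition \ref{energy}.

\begin{prop}\label{osc}
Let $u$ be a variational solution with $|u|\le M$ almost everywhere in $B_{4\tau\rho}\times(t_0-4\tau\rho,t_0+\rho)\Subset\Omega_T$. There is $C=C(C_\mu,C_P,\tau,M)$ such that, for every $0<\theta\le1$,
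\[
\essosc_{B_\rho\times(t_0-\theta\rho,t_0+\theta\rho)}u
\le C\bigl(E(4\tau\rho)+\theta\bigr)^{\frac1{Q+3}}.
\]
\end{prop}

\begin{proof}
Assume \eqref{norm}, so that $1\le\mu(B_2)\le\mu(B_{4\tau})\le C$, and set $P=B_2\times(-2,\theta)$. Let $\phi$ be the multiple of $(\frac32-d(\cdot,x_0))_+$ with $\int\phi\dd\mu=1$. Then $\phi$ is $2$-Lipschitz and $0\le\phi\le3$. By Lemma \ref{mean}, the mean $c(t)=\int u(t)\phi\dd\mu$ is $C$-Lipschitz, and $|c|\le M$ on $(-2,\theta)$. Since
\[
|c(t)-u(t)_{B_2}|\le3\int_{B_2}|u(t)-u(t)_{B_2}|\dd\mu,
\]
inequality \eqref{SP} gives $\int_{B_2}|u(t)-c(t)|\dd\mu\le C\|Du(t)\|(B_{4\tau})$. We use this for $t<0$, and the bound $|u-c|\le2M$ for $0<t<\theta$, to get
\begin{equation}\label{L1}
\iint_P|u-c|\dd\mu\dd t\le C\bigl(E(4\tau)+\theta\bigr).
\end{equation}

For $k\ge0$, let $\psi_k=c+Mb+k$ and $w_k=(u-\psi_k)_+$, and define
\[
a(k)=(\mu\otimes\mathcal L^1)(P\cap\{u\ge\psi_k\}),
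\qquad
y(k)=\iint_Pw_k\dd\mu\dd t=\int_k^\infty a(l)\dd l.
\]
The barrier $\psi_k$ is $C$-Lipschitz and $\psi_k\ge M(b-1)$. Since $w_k\le2M$, Proposition \ref{energy} gives
\[
\esssup_{-2<t<\theta}\int_{B_2}w_k(t)^2\dd\mu
+\int_{-2}^\theta\Bigl(\|Dw_k(t)\|(B_2)+\|w_k(t)\|_{L^1(B_2)}\Bigr)\dd t\le Ca(k).
\]
The function $w_k(t)$ has compact support in $B_2$, so its extension by zero has the same total variation. By H\"older's inequality and \eqref{SP},
\[
\int_{B_2}w_k(t)^{1+\frac2Q}\dd\mu
\le C\Bigl(\|Dw_k(t)\|(B_2)+\|w_k(t)\|_{L^1(B_2)}\Bigr)
\left(\int_{B_2}w_k(t)^2\dd\mu\right)^{\frac1Q}.
\]
The integral of the right-hand side over $(-2,\theta)$ is at most $Ca(k)^{1+1/Q}$. A second use of H\"older's inequality gives
\[
y(k)\le\left(\iint_Pw_k^{1+\frac2Q}\dd\mu\dd t\right)^{\frac Q{Q+2}}a(k)^{\frac2{Q+2}}
\le Ca(k)^{\frac{Q+3}{Q+2}}.
\]
The function $y$ is Lipschitz and $y'=-a$ almost everywhere. Therefore
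\[
\bigl(y^{\frac1{Q+3}}\bigr)'\le-\frac1C
\quad\text{almost everywhere on }\{y>0\},
\]
and so $y(k)=0$ for $k=Cy(0)^{1/(Q+3)}$. Now $y(0)$ is at most the left-hand side of \eqref{L1}, and $b=0$ on $B_1\times(-1,\theta)$. This bounds $u-c$ from above on that cylinder. Applying the same argument to $-u$, we conclude that
\[
|u-c|\le C\bigl(E(4\tau)+\theta\bigr)^{\frac1{Q+3}}
\quad\text{almost everywhere in }B_1\times(-1,\theta).
\]
Finally, the oscillation of $c$ on $(-\theta,\theta)$ is at most $C\theta\le C\theta^{1/(Q+3)}$.
\end{proof}

\section{Characterization of continuity}\label{secmain}

We say that $u$ is continuous at $(x_0,t_0)$ if its essential oscillation over $B_r\times(t_0-r,t_0+r)$ tends to zero with $r$. Equivalently, $u$ has a representative that is continuous at this point. Let $Q^-_\rho=B_\rho\times(t_0-\rho,t_0]$.

\begin{theorem}\label{main}
Let $u\in L^1_\loc(0,T;BV_\loc(\Omega))$ be a variational solution to the TVF in $\Omega_T$ and let $(x_0,t_0)\in\Omega_T$. Then $u$ is continuous at $(x_0,t_0)$ if and only if it is essentially bounded near this point and
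\begin{equation}\label{crit}
\lim_{\rho\to0+}\frac{\rho}{(\mu\otimes\mathcal L^1)(Q^-_\rho)}
\int_{t_0-\rho}^{t_0}\|Du(t)\|(B_\rho)\dd t=0.
\end{equation}
\end{theorem}

\begin{proof}
The expression under the limit is $E(\rho)$. If $u$ is bounded near the point and \eqref{crit} holds, then Proposition \ref{osc} with $\rho=\theta=\sqrt r$ gives, for small $r$,
\[
\essosc_{B_r\times(t_0-r,t_0+r)}u
\le C\bigl(E(4\tau\sqrt r)+\sqrt r\bigr)^{\frac1{Q+3}}
\xrightarrow{r\to0}0.
\]

Conversely, let $u$ be continuous at $(x_0,t_0)$. Then $u$ is bounded near this point and, after a constant has been subtracted, $M_\rho=\esssup_{Q^-_{2\rho}}|u|\to0$ as $\rho\to0$. Fix a small $\rho$, put $M=M_\rho$ and rescale as in \eqref{norm}. We apply Proposition \ref{energy} on $P=B_2\times(-2,0)$ with $\psi=M(b-1)$ and $L=4M$. Here $w\le2M$, the measure of $P$ is at most $2C_\mu$, and $w=u+M$ on $B_1\times(-1,0)$. Letting $s\uparrow0$ in \eqref{EE} and scaling back, we obtain
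\[
E(\rho)\le16\,C_\mu M_\rho(1+M_\rho)\xrightarrow{\rho\to0}0.
\qedhere
\]
\end{proof}

\begin{remark}
The theorem also holds when boundedness and continuity are both understood along the backward cylinders $Q^-_\rho$, as in the proof in \cite{BKP}. Our proof of necessity uses only these cylinders. For sufficiency, take $P=B_2\times(-2,0)$ in the proof of Proposition \ref{osc}.
\end{remark}

The remaining examples are not used in the proof. They show that the hypotheses discussed in the introduction are needed. In both, $\mu$ is the Lebesgue measure, $T=1$, $x_0=0$, $t_0\in(0,1)$, and $p_j=2^{-j}e_1$ for $j\ge1$.

\begin{example}\label{unbounded}
\emph{Condition \eqref{crit} does not imply boundedness.} Unbounded radial solutions are well known, see \cite{ACM} and \cite[Section 2]{DGK}. We let small copies of one accumulate at the origin of $\Omega=\R^3$. Let
\[
V(x,t)=|x|^{-1}\bigl(|x|^{-1/3}-2-2t\bigr)_+,
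\qquad R(t)=(2+2t)^{-3}.
\]
Then $V(t)$ is radially nonincreasing, vanishes for $|x|\ge R(t)$, and is bounded in $W^{1,1}(\R^3)$ uniformly in $t$. Write $x=(x',x_3)$, let $G=\{|x'|+|x_3|<2\}$, and define
\[
\xi(x)=
\begin{cases}
-x/|x|,&|x|<1,\\
-x/|x|^3,&x\in G,\ |x|\ge1,\\
-2\operatorname{sgn}(x_3)\bigl(|x'|^2+(2-|x'|)^2\bigr)^{-3/2}e_3,&x\notin G,\ |x'|<2,\\
0,&|x'|\ge2.
\end{cases}
\]
We have $|\xi|\le1$. The last three pieces are divergence free and the normal components agree across all interfaces, so $\Div\xi=-2|x|^{-1}\chi_{\{|x|<1\}}$ in distributions. It follows that $\partial_tV=\Div(\xi(x/R(t)))$ and $\xi(x/R(t))\cdot\nabla V=|\nabla V|$. Set
\[
u(x,t)=\sum_{j\ge1}8^jV\bigl(8^j(x-p_j),t\bigr),
\qquad
z(x,t)=\sum_{j\ge1}\xi\left(\frac{8^j(x-p_j)}{R(t)}\right).
\]
The $j$th terms are supported in the tube $\{|x'-p_j'|\le8^{-j}\}$, and these tubes are disjoint. The $j$th term of $u(t)$ has $W^{1,1}$ norm at most $C8^{-j}$. Thus $u$ satisfies (A), and we have $|z|\le1$, $\partial_tu=\Div z$ and $z\cdot\nabla u=|\nabla u|$. For every test function $\varphi$,
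\[
\iint\bigl(-u\,\partial_t\varphi+|\nabla u|\bigr)\dd x\dd t
=\iint z\cdot\nabla(u-\varphi)\dd x\dd t
\le\iint|\nabla(u-\varphi)|\dd x\dd t,
\]
so $u$ is a variational solution. The $j$th tube meets $B_\rho$ only if $2^{-j}<2\rho$. Hence $\|Du(t)\|(B_\rho)\le C\rho^3$ and $E(\rho)\le C\rho$. Nevertheless, $u$ is essentially unbounded in every $Q_\rho^-$.
\end{example}

\begin{example}\label{jump}
\emph{Inequality \eqref{VI} alone does not suffice for functions with jumps.} Let $\Omega=\R^2$ and $u(x,t)=\chi_S(x)$, where $S=\bigcup_jB_{8^{-j}}(p_j)$. Since $Du(t)$ is singular,
\[
\|D(u-\varphi)(t)\|(U)=\|Du(t)\|(U)+\int_U|\nabla\varphi(t)|\dd x
\]
for every Lipschitz function $\varphi$. As $u$ does not depend on time, \eqref{VI} holds. Moreover, $u$ is bounded and $\|Du(t)\|(B_\rho)\le C\rho^3$, so that $E(\rho)\le C\rho^2$. Yet the essential oscillation of $u$ over every $Q^-_\rho$ equals one.
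\end{example}

\end{document}
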